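# Antiferromagnetic order of the Ising model in a Bak-Tang-Wiesenfeld sandpile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-1 Ising antiferromagnet on the honeycomb lattice, restricted to recurrent configurations of the Bak-Tang-Wiesenfeld sandpile. Koza and Ausloos introduced this model and reported an ordered phase in simulations of up to 9600 nodes. We prove that at all sufficiently low temperatures (i) it has antiferromagnetic long-range order in the thermodynamic limit, (ii) its open boundary produces a surface free energy which does not vanish as $T\to0$, and (iii) its activation energy is $9|J|/2$, against $3|J|$ without the constraint. The proof combines an entropy version of the Peierls argument with a method of joining two recurrent configurations at a controlled cost in free energy.

## I. Introduction

The Bak-Tang-Wiesenfeld (BTW) sandpile [1] is the standard example of self-organized criticality. Its steady state is uniform on a set of allowed configurations, which are recognized by a nonlocal test [2], and its correlations decay algebraically [3]. One may ask whether a spin system confined to this set can still break a symmetry.

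Dinaburg *et al.* [4] imposed the constraint on the ferromagnetic four-state Potts model. They proved that a single stable phase survives at low temperature. That phase is a sea of maximal heights, in which circuits of maximal height screen the constraint.

Koza and Ausloos [5] imposed it on the spin-1 Ising model on the honeycomb lattice. For antiferromagnetic coupling their simulations indicate order below $T\approx1.475|J|$. The height probabilities which they conjectured for $T=\infty$ have since been derived, as have height correlations on this lattice [6]. To our knowledge, the evidence for the ordered phase has remained numerical. Here we prove that this phase exists, with the lattice, boundary conditions and order parameter of Ref. [5].

Two obstacles stand in the way of the usual Peierls argument [7]. First, reversing the spins inside a contour can make a configuration disallowed. The two phases are related by a lattice reflection, which does not preserve the shape of a domain.

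Second, the ground states have the lowest sand density that the constraint permits. Removing a grain costs $3|J|$, but in the bulk this must be balanced by adding one, which costs $6|J|$. Sand therefore acquires a chemical potential of about $3|J|/2$. The sand gained or lost in a surgery along a contour then matters as much as the energy of the contour itself.

Our proof uses several known ideas. The merging of triangles in Lemma 2 is the filling process of Ref. [8], an analog of the Aizenman-Lebowitz rectangle process [9]. The averaging of conditional entropies in Lemma 5 is the argument behind Shearer's inequality, which has been used to prove order in other spin systems [10]. Induction on the size of contours comes from Pirogov-Sinai theory [11]. The new ingredients are the joining construction and its use in place of spin reversal.

Section II defines the model and states the theorem. Section III develops the tools, and Sec. IV applies them to the surface term, the domain walls and the ordered phase. Section V lists what remains open.

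## II. Model

We label nodes by integer triples $x=(x_1,x_2,x_3)$ with sum $-1$ (sublattice $A$) or $-2$ (sublattice $B$). A $B$-node $x$ is adjacent to the three nodes $x+e_i$. Geometrically, the nodes are the faces of a triangular lattice.

The hexagon $\Lambda=\{-L\le x_i<L\}$ has $N=6L^2$ nodes and $9L^2-3L$ bonds. The point reflection $x\mapsto-(1,1,1)-x$ preserves $\Lambda$ and exchanges $A$ with $B$.

Heights $h_x=0,1,2$ correspond to spins $s_x=0,-1,+1$. We put $\sigma_x=s_x$ on $A$ and $\sigma_x=-s_x$ on $B$. The ground states $h^\pm$ have $\sigma\equiv\pm1$. Thus $h^+$ equals 2 on $A$ and 1 on $B$.

The burning test [2] on a finite set $V$ starts with the complement of $V$ burnt. A node $x$ may burn when at least $3-h_x$ of its neighbors are burnt. A configuration is *allowed* if all of $V$ can burn. Raising heights or passing to a subset preserves this property.

We equip each allowed configuration with an order in which its nodes can burn, and direct bonds from earlier to later nodes. The number ${\rm out}(x)$ of bonds leaving $x$ is then at most $h_x$. The state $h^+$ is allowed on every $V$: order the nodes by $\min_i x_i$, with $A$ before $B$ in case of a tie. We call this the *inward order*.

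As in Ref. [5], each boundary node also interacts with its image under the point reflection. These $3L$ antipodal bonds play no role in burning. We set $J=-1$, $k_B=1$, $\beta=1/T$, and measure energy from the ground state:

$$E=\sum_{\langle x,y\rangle}(1-\sigma_x\sigma_y),\qquad Z_L=\sum_{h\ \rm allowed}e^{-\beta E(h)}.$$

The energy per node is $u_L=-3/2+\langle E\rangle/N$, and the order parameter is $a=N^{-1}\sum_x\sigma_x$. We write

$$\rho=e^{-9\beta/2},\qquad \mu=3\beta/2 .$$

**Theorem.** *There are constants $\beta_0,c,C>0$ such that the following holds for every $\beta\ge\beta_0$. The limit $p=\lim_{L\to\infty}N^{-1}\ln Z_L$ exists, and for all sufficiently large $L$,*

$$\langle a^2\rangle\ge1-C\beta^{-1/2}\ln\beta,\tag{1}$$

$$\left|\ln Z_L-pN-\tfrac92\beta L\right|\le CL\ln\beta,\tag{2}$$

$$\tfrac12\ln(1+\rho)\le p\le\rho+Ce^{-6\beta},\qquad c\rho\le u_L+\tfrac32\le C\rho .\tag{3}$$

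## III. Analytical implementation

Throughout, $\beta$ is large, and $c,C$ are absolute constants which may change from line to line. We use three lengths,

$$w=\lfloor\rho^{-1}\beta^{-3}\rfloor,\qquad m=w\lfloor\beta\rfloor,\qquad n=m\lfloor\beta^2\rfloor ,$$

so that $c\le\rho n\le1$. A *cell* is the pair of nodes with given $(x_1,x_3)$. We tile the lattice by *blocks* of $n\times n$ cells.

For a set $V$, let $\partial V$ be the set of lattice bonds with exactly one end in $V$. Let $E(V)$ be the energy of the lattice bonds inside $V$, and define

$$W_\pm(V)=\sum_{x\in V}(1\mp\sigma_x),\qquad Q(V)=\sum_{x\in V}(h_x-\tfrac32),\qquad \Phi(V)=\sum_{x\in V}({\rm out}(x)-\tfrac32).$$

The *flux* $\Phi(V)$ equals the number of bonds directed out of $V$, minus $|\partial V|/2$. It satisfies $\Phi\le Q$.

For a random configuration $\eta$ on $V$ with Shannon entropy $S(\eta)$, put $F(\eta)=S(\eta)-\beta\langle E(V)\rangle$. Restriction to $U$ is written $\eta_U$. We often use the variational inequality

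$$S(\eta)+\langle f(\eta)\rangle\le\ln\sum_he^{f(h)},\tag{4}$$

which is an equality when the law of $\eta$ is proportional to $e^f$.

### A. Defects at fixed chemical potential

A bond is *bad* if its energy is positive, and *good* otherwise. Define the modified bond energy

$$\tilde e_{xy}=1-\sigma_x\sigma_y-\tfrac12(h_x+h_y-3).$$

It vanishes on good bonds. For the height pairs $22,02,01,11,00$ it equals $\frac32,\frac32,2,\frac52,\frac52$, respectively. Hence, if $V$ contains $b(V)$ bad bonds,

$$-\beta E(V)+\mu Q(V)\le-\mu b(V)+\frac\beta2\sum_{xy\in\partial V,\ x\in V}(h_x-\tfrac32).\tag{5}$$

Group the bad bonds of $V$ into *clusters*, linking two of them when they lie on a common elementary hexagon. Let $b^*(V)$ count the bonds in clusters of size at least 10.

**Lemma 1.** *For every finite $V$,*

$$\ln\sum_{h\in\{0,1,2\}^V}e^{-\mu b+b+\beta b^*}\le C\rho|V|+C|\partial V|.\tag{6}$$

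*On a rhombus of $k\times k$ cells,*

$$\min(W_+,W_-)\le C\left(b+k+(b^*)^2\right).\tag{7}$$

*Proof.* A given set of $b$ bad bonds is compatible with at most $9^b3^{|\partial V|}$ configurations. A hexagon inside $V$ cannot have exactly one bad bond. Clusters of size one or two therefore lie within bounded distance of $\partial V$. There are at most $C^j|V|$ possible clusters of size $j$. The left side of (6) is thus at most

$$C|\partial V|+|V|\sum_{3\le j<10}(Ce^{-3\beta/2})^j+|V|\sum_{j\ge10}(Ce^{-\beta/2})^j,$$

which gives (6).

For (7), call a cell *clear* if it is farther than a large fixed distance from all bad bonds and from the boundary. A clear cell has $\sigma\equiv+1$ or $\sigma\equiv-1$. The number of other cells is $q\le C(b+k)$.

Each row or column of cells is a lattice path. Call it *cut* if it contains a bond counted by $b^*$. All clear cells of an uncut path have the same sign. Indeed, a small cluster can be bypassed along the outer boundary of the union of its hexagons, and this boundary consists of good bonds.

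Let $r_\pm$ and $c_\pm$ count the uncut rows and columns of each sign, assigning an arbitrary sign to those without clear cells. Then $r_+c_-+r_-c_+\le q$. We may assume $b^*\le k/2$ and $q\le k^2/16$, since otherwise (7) is trivial. By symmetry we may also assume $r_+\ge k/4$.

It follows in turn that $c_-\le4q/k$, $c_+\ge k/4$ and $r_-\le4q/k$. A clear negative cell lies in a negative row, in a negative column, or at the crossing of two cut paths. There are at most $8q+(b^*)^2$ such cells, which proves (7). ∎

### B. Burning order along the side of a triangle

Cutting the lattice at the multiples of $m$ in each coordinate gives *up triangles* $\{x_i\ge c_i\}$ of side $m$, with *down triangles* between them. Each block is a union of such triangles.

Inside an up triangle $\tau$ we use local coordinates $x_i\ge0$, with sum $m-1$ on $A$ and $m-2$ on $B$. We describe the side $x_3=0$, called the base; the other two sides are treated by rotation. Its boundary nodes are $\alpha_j=(j,m-1-j,0)$ for $0\le j<m$. Let $o_j$ be the neighbor of $\alpha_j$ across the base.

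Fix an allowed configuration on a set containing $\tau$ and its neighbors. Position $j$ is an *inlet* if $o_j$ burns before $\alpha_j$, and an *outlet* otherwise. Define:

- $d(\tau)$ as the number of inlets on all three sides, minus $m$;
- $r(\tau)$ as $b(\tau)$ plus the number of endpoints of $\partial\tau$ at which $h\ne h^+$;
- $\Delta(\tau)=d(\tau)+C_0r(\tau)$, with a large absolute constant $C_0$.

**Lemma 2.** *One has $r+|d|\le\Delta$. On each side there are a set $X$ of at most $\Delta$ positions and an index $j_*$ such that every outlet $j$ satisfies one of the following.*

*(a) $j\in X$, and there is an inlet $i$, with $o_i$ earlier than $o_j$, such that all positions between $i$ and $j$ belong to $X$.*

*(b) $j\le j_*$, and $o_i$ is earlier than $o_j$ for every inlet $i<j$ outside $X$.*

*(c) $j>j_*$, and $o_i$ is earlier than $o_j$ for every inlet $i>j$ outside $X$.*

*Proof.* The subtriangle $[c]=\{x_i\ge c_i\}$ of $\tau$ has size $m-\sum c_i$. Say that $[c]$ and $[c']$ *touch* if $\sum\max(c_i,c_i')\le m$. In that case we merge them into $[\min(c,c')]$, whose size is at most the sum of their sizes. Triangles containing two neighbors of one $B$-node touch, and their merger contains the third neighbor.

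The boundary of a component of $\{x\in\tau:h_x\ne h^+_x\}$ consists of bad bonds and bonds of $\partial\tau$. The diameter of the component is at most a constant times the number of these bonds. We can therefore cover the neighbors of all $B$-nodes of height 2 by *initial* triangles of total size $r_0\le Cr$. Merge until no two triangles touch.

Now visit the $A$-nodes of $\tau$ in burning order. If the current node is uncovered, call it *fresh*, add it as a triangle of size one, and merge again.

A fresh node has an incoming bond from outside $\tau$. Otherwise it would have an earlier $B$-neighbor in $\tau$, of height at most 1. The other two neighbors of that $B$-node are earlier still, so the node would already be covered.

At the end the only triangle is $\tau$, so at least $m-r_0$ nodes are fresh. Hence $d\ge-r_0$, and at most $d+r_0$ inlets end at nonfresh nodes.

Call a triangle of the process *internal* if $c_3=0$ and $c_1,c_2>0$. Let $X$ consist of the positions $j$ such that $\alpha_j$ is not fresh and either $j$ is an inlet or $\alpha_j$ lies in an internal triangle at some stage.

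All fresh nodes of an internal triangle lie on the base. Its size equals its number of base positions. This size is at most the number of its fresh nodes plus the total size of the initial triangles merged into it. Maximal internal triangles are disjoint, so together they contain at most $r_0$ nonfresh base positions. Thus $|X|\le d+2r_0$, and both stated bounds hold for large $C_0$.

Let $j_*$ be the last base position ever covered by a triangle with $c_1=c_3=0<c_2$, or $-1$ if there is none. For an outlet $j$, consider the triangle containing $\alpha_j$ just after $\alpha_j$ is visited.

Suppose this triangle is internal. Then $j\in X$. Following incoming bonds backwards from $\alpha_j$, we stay in the triangle until we leave $\tau$, necessarily through the base. So the triangle contains an inlet $i$ with $o_i$ earlier than $o_j$. Choose the nearest such inlet. No fresh position lies between $i$ and $j$, which gives (a).

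Otherwise the triangle contains $\alpha_0$ or $\alpha_{m-1}$. Every inlet outside $X$ which it covers is fresh, and has therefore been visited already. If the triangle contains both corners, the ordering statements of (b) and (c) both hold. If it contains only $\alpha_0$, then $j\le j_*$ and (b) holds. If it contains only $\alpha_{m-1}$, then $j>j_*$, because intersecting triangles of the process are nested. In that case (c) holds. ∎

The next estimate shows that $\Delta$ is small on average.

**Lemma 3.** *Let $z$ run over a $k\times k$ array of lattice translations, with $k\ge n$. Suppose that the triangles $\tau+z$ and their neighbors lie in a set $U$ with $W_+(U)\le Ck^2/\beta$ and $b(U)\le C\beta k^2/n$. Then the average of $\Delta(\tau+z)$ is at most $Cm/\beta$. The same holds in expectation for random configurations.*

*Proof.* A bond lies in at most $m^2$ translates. A node is an endpoint of $\partial(\tau+z)$ for at most $Cm$ translates. The average of $r$ is therefore at most $C(m^2\beta/n+m/\beta)\le Cm/\beta$.

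Fix a $B$-node $y\in\tau$. The set $\partial\tau$ has $m$ bonds of each direction, and each is a translate by $O(m)$ of a bond at $y$. Inlets are directed from $B$ to $A$. So the average of $d$ equals $m$ times the average of ${\rm out}(y+z)-1$, up to $O(m^2/k)$. Since ${\rm out}\le h$, it is at most $Cm/\beta$. ∎

### C. Joining two allowed configurations

Let $P$ be a union of blocks, taken from any translate of the block grid, such that all blocks touching $P$ lie in $\Lambda$. The *seam triangles* of $P$ are the up triangles with a side on its boundary. There are at most $|\partial P|/m$ of them. The *seam* consists of these triangles and the six nodes around each of their corners. Sums over $\tau$ below run over seam triangles.

**Lemma 4.** *Let $\omega$ and $\pi$ be independent random allowed configurations on $\Lambda$ and on $V\supset\Lambda$, respectively. There is a random allowed configuration $\xi$ on $V$ which, off the seam, equals $\omega$ in $P$ and $\pi$ outside $P$. On the seam it has $W_+\le C|\partial P|$. Moreover,*

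$$\begin{aligned}F(\xi)\ge{}&F(\omega_P)+F(\pi_{V\setminus P})+\mu\langle\Phi_\omega(P)-\Phi_\pi(P)\rangle\\&-C|\partial P|\ln\beta-C\beta\sum_\tau\langle\Delta_\omega(\tau)+\Delta_\pi(\tau)\rangle .\end{aligned}\tag{8}$$

*Proof.* Fix $\omega$, $\pi$ and their burning orders. The *source* of a triangle is $\omega$ if it lies in $P$, and $\pi$ otherwise. For each side of a seam triangle, take the inlets, $X$ and $j_*$ from the source of the down triangle across that side. Give height 2 to the six nodes around each corner.

*Step 1: filling one triangle.* Start from $h^+$ in $\tau$. The *core* is the subtriangle $[(w,w,w)]$.

For $2w<j<m-1-2w$, *column $j$* is a path from $\alpha_j$ to the core. It consists of the nodes with $x_3<w$ and

$$x_1=j\quad\text{if }j>j_*,\qquad x_2=m-1-j\quad\text{if }j\le j_* .$$

The *frame* contains the two paths $\{x_i=m-1-2w,\ x_3<w\}$, $i=1,2$. It also contains the parts of the row $x_3=0$ which join their feet to the nearer corners. Define columns and frame in the same way on the other sides. The columns are disjoint from each other, from the core and from the frame.

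Given a boundary node $\alpha$ at which fire first arrives, make four changes.

1. Give height 2 to the frame. Do the same for the column starting at $\alpha$, if there is one. These nodes connect $\alpha$ to an $A$-node of the core.
2. Grow that $A$-node into the whole core through subtriangles of sizes $1,2,\dots,m-3w$. The step from size $k$ to $k+1$ adds a row with $k$ $B$-nodes. Choose one of them and give it height 2.
3. For each $j\in X$, give height 2 to the neighbors of $\alpha_j$ in $\tau$.
4. In the column of each inlet outside $X$, except the column used in rule 1, choose one of the $w-1$ $B$-nodes off the boundary row and give it height 0.

Once $\alpha$ burns, the core burns row by row. Indeed, each $B$-node of a new row already has one burnt neighbor, and the raised node ignites the row. The frame then burns too.

Column $j>j_*$ can burn once the core and the adjacent path with $x_1=j+1$ have burnt. If it contains no zero, fire descends from the core. If it contains a zero, it also needs $o_j$ to be burnt, and fire then reaches the zero from both ends. The same holds for $j\le j_*$ with left and right exchanged.

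Lemma 2 now gives the following property, with rule 3 handling case (a):

> (∗) For an outlet $j$, the node $\alpha_j$ can burn once all $o_i$ on that side which precede $o_j$ in the source order have burnt.

When all outer neighbors of $\tau$ have burnt, all columns burn. The remaining nodes have $h\ge h^+$, so they burn as well.

*Step 2: the result is allowed.* Run the burning test on $V$ by a fixed rule. Fill a seam triangle as in Step 1 as soon as one of its outer neighbors burns. Consider the state in which this process stops.

Group the seam triangles into components connected through common corners. Each component is entirely filled or entirely unfilled, since fire passes through the frames and around the corners.

For an unfilled component $\Gamma$, let $\hat\Gamma$ be $\Gamma$ together with everything it surrounds. No node of $\hat\Gamma$ or adjacent to it is burnt, because every burnt node is joined to the exterior of $V$ by burnt nodes. The triangles met in walking around $\hat\Gamma$ form a side-connected chain of nonseam triangles, so they have a common source. For each maximal $\hat\Gamma$, assign that source to all of $\hat\Gamma$. Adjacent nodes outside the filled triangles now have the same source.

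Suppose that some node outside the filled triangles is unburnt. Among such nodes with a given source $\eta$, let $x$ be the earliest in the order of $\eta$. Every neighbor of $x$ which precedes it in this order is burnt. For neighbors outside the filled triangles this follows from the choice of $x$. For neighbors inside them it follows from (∗).

There is at least one such neighbor, so $x$ lies in no $\hat\Gamma$. Its height is therefore at least $\eta_x$, and it can burn, a contradiction. Hence every seam triangle is filled and all its outer neighbors burn. All of $V$ then burns.

*Step 3: the weight of the fillings.* Let $I(\tau)$ be the total number of inlets assigned to the three sides, and write $\Delta=\Delta_\omega+\Delta_\pi$.

Rule 2 offers $(m-3w-1)!$ choices and costs energy at most $6m$. Rule 4 places at least $I-C(w+\Delta)$ zeros. Each zero has total weight $(w-1)e^{-3\beta}=e^{\mu-O(\ln\beta)}$. All other bonds meeting $\tau$ or its corner hexagons cost at most $C(w+\Delta)$.

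We have $\ln m=9\beta/2-O(\ln\beta)$ and $\beta w\le2m$. So, wherever fire first arrives, the logarithm of the total weight for $\tau$ is at least

$$\mu\,(I(\tau)-m)-Cm\ln\beta-C\beta\Delta(\tau).\tag{9}$$

Different sequences of choices give different configurations, so these bounds add over $\tau$.

Compute $d(\tau)$ from the source of $\tau$ itself. Then $I(\tau)-m-d(\tau)$ receives contributions only from bonds of $\partial P$. Each such bond contributes the indicator that $\omega$ directs it out of $P$, minus the same indicator for $\pi$. Thus

$$\sum_\tau(I(\tau)-m)=\Phi_\omega(P)-\Phi_\pi(P)+\sum_\tau d(\tau).\tag{10}$$

Finally, choose among the fillings with their Boltzmann weights. By the equality case of (4), their conditional entropy minus $\beta$ times their mean energy is the logarithm of their total weight.

It remains to bound the entropy of $\omega$ and $\pi$ erased on the seam. On one triangle,

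$$\sum_he^{-10\beta b}\le2(1+9e^{-10\beta})^{3m^2/2}\le3 .$$

By (4), the loss is at most $C\beta\langle1+\Delta(\tau)\rangle$ per triangle. Together with (9), (10) and $|d|\le\Delta$, this proves (8). ∎

### D. An ordered reference state

On a rhombus $V_M$ of $M\times M$ cells, let $\pi$ be the random allowed configuration with weight $e^{-\beta E(V_M)-\lambda_MW_+(V_M)}$. Choose the least $\lambda_M\ge0$ for which $\langle W_+\rangle\le|V_M|/\beta$. Then $\lambda_M\langle W_+\rangle=\lambda_M|V_M|/\beta$.

The state $h^+$ has weight one, so $F(\pi)\ge\lambda_M|V_M|/\beta$. Equations (4)–(6) and $Q\ge\Phi=-|\partial V_M|/2$ give

$$F(\pi)+\langle b\rangle\le C\rho|V_M|+C\beta M.$$

Along a subsequence, therefore, $\lambda_M\to\lambda$ and $F(\pi)/|V_M|\to p$, with

$$0\le\lambda/\beta\le p\le C\rho .\tag{11}$$

In particular $\lambda<1$, and $\pi$ satisfies the hypotheses of Lemma 3 in expectation. Section IV will identify this $p$ with the limit in the theorem.

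**Lemma 5.** *For $P$ and $\omega$ as in Lemma 4,*

$$\begin{aligned}F(\omega_P)+\mu\langle\Phi_\omega(P)\rangle\le{}&(p-\lambda/\beta)|P|+\lambda\langle W_+(P)\rangle\\&+C|\partial P|\ln\beta+C\beta\sum_\tau\langle\Delta_\omega(\tau)\rangle.\end{aligned}\tag{12}$$

*Proof.* Order the cells of $V_M$ lexicographically. For a cell $\kappa$, let $\gamma(\kappa)$ be the entropy of $\pi_\kappa$ given the preceding cells, minus $\beta$ times the mean energy of the bonds at its $B$-node. These numbers are bounded uniformly in $M$, and their sum is $F(\pi)$. Conditioning reduces entropy, so for every union $U$ of cells

$$F(\pi)-F(\pi_{V_M\setminus U})\le\sum_{\kappa\subset U}\gamma(\kappa)\le F(\pi_U).\tag{13}$$

Take $U=P+v$, average over all translations with $\Lambda+v\subset V_M$, and let $M\to\infty$. Then:

- the middle term of (13) tends to $p|P|$;
- $\lambda_M\langle W_+(U)\rangle$, evaluated in $\pi$, tends to $\lambda|P|/\beta$;
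- $\langle\Phi_\pi(U)\rangle$ tends to zero, since $\Phi_\pi(V_M)=O(M)$;
- $\beta\sum_\tau\langle\Delta_\pi(\tau+v)\rangle$ is at most $C|\partial P|$, by Lemma 3.

For each $v$, join the translate of $\omega_P$ to $\pi$ by Lemma 4. By (4), the result cannot have a larger value of $F-\lambda_M\langle W_+\rangle$ than $\pi$ has. Inserting (8), the left inequality of (13) and the four averages gives (12). ∎

By point reflection, (12) also holds with $W_-$ in place of $W_+$, with the seam triangles and $\Delta$ defined in the reflected configuration. The constants $p$ and $\lambda$ are the same for both signs and for every shape of $P$. This is our substitute for spin reversal.

## IV. Results

### A. Finite-size effects induced by the open boundary

We first show that, for large $L$,

$$\ln Z_L\ge pN+3\mu L-CL\ln\beta.\tag{14}$$

Write $K^{(j)}$ for the array of $(2j+1)\times(2j+1)$ blocks centered at a block $K$. Call $K$ *inner* if $K^{(1)}\subset\Lambda$, and let $P$ be the union of the inner blocks.

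Consider $h^+$ on $\Lambda$ with the inward order. One has ${\rm out}(x)=h^+_x$ unless the minimum of the coordinates is attained twice. The exceptional nodes lie on three rays from the center. Only $O(n)$ of them lie outside $P$ or in the seam.

The sets $\Lambda$ and $P$ each contain equally many nodes of the two sublattices, and $\Phi(\Lambda)=-3L$. Hence $\Phi(P)=-3L+O(n)$. Counting bonds gives $d(\tau)=\sum_{x\in\tau}(h_x^+-{\rm out}(x))$, so $\sum_\tau\Delta(\tau)=O(n)$.

Apply Lemma 4 with this configuration outside $P$. Inside $P$, use the reference state on $\Lambda+v$, translated back to $\Lambda$. The resulting $\xi$ equals $h^+$ at the boundary, so its antipodal bonds cost nothing. Thus $\ln Z_L\ge F(\xi)$.

Average over $v$ as in Lemma 5, now using the right inequality of (13). We obtain

$$\ln Z_L\ge p|P|+3\mu L-CL\ln\beta-C\beta n .$$

Since $p(N-|P|)\le C\rho nL\le CL$, this proves (14).

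### B. Effect of the constraint on domain walls

We now show that large domain walls are rare. Let $\omega$ have the equilibrium distribution on $\Lambda$.

*Contours.* An inner block $K$ is *rough* if

$$b(K^{(1)})>\beta n\qquad\text{or}\qquad\min_\pm W_\pm(K^{(1)})>n^2/\beta .$$

By (7), a rough block satisfies

$$b(K^{(1)})+\beta b^*(K^{(1)})\ge c\sqrt\beta\,n.\tag{15}$$

Every other inner block has a *sign*, the one for which $W_\pm(K^{(1)})\le n^2/\beta$. Adjacent nonrough inner blocks have the same sign.

Call $K$ *regular* if all blocks of $K^{(2)}$ are inner and nonrough. *Contours* are the components of the set of irregular blocks, where blocks sharing a corner count as connected. One contour is infinite and contains the exterior of $\Lambda$.

The diameter of a contour is the side of the smallest square array of blocks containing it. Fix an integer $\ell$ with $1\le\ell\le\lceil\ln L\rceil$. A contour is *large* if its diameter is at least $\ell$, and *small* otherwise. Let $R_\ell$ be the number of rough blocks in large contours.

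A block is *hidden* if it belongs to a small contour or is surrounded by one. A block bordering a large contour is regular and is not hidden, since a small contour cannot surround a large one.

In each side-connected component of the complement of the large contours, all nonhidden blocks have the same sign. Indeed, a path can bypass each small contour along its exterior boundary, which consists of regular blocks. Here we use the fact that the exterior boundary of a finite corner-connected subset of $\mathbb Z^2$, diagonal neighbors included, is side-connected [12].

Let $P_\pm$ be the union of the components of sign $\pm$. Translate both sets by a vector $z$ from the array of $n\times n$ cell translations, and put

$$P'_\pm=P_\pm+z,\qquad Y=\Lambda\setminus(P'_+\cup P'_-),\qquad W=W_+(P_+')+W_-(P_-').$$

At most $C(R_\ell+L/n)$ blocks of large contours meet $\Lambda$. Consequently

$$|\partial P_+|+|\partial P_-|+|\partial Y|+\rho|Y|\le C(nR_\ell+L).\tag{16}$$

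*Entropy of the contours.* Let $\mathcal G$ be the set of blocks of large contours which meet $\Lambda$. The pair $\mathcal P=(P_+,P_-)$ is determined by $\mathcal G$ and at most $4|\mathcal G|$ signs.

Each component of $\mathcal G$ either has at least $\ell$ blocks or contains one of the $O(L/n)$ noninner blocks meeting $\Lambda$. At most $C^j$ connected sets of $j$ blocks contain a given block. Applying (4) with $f=-\beta|\mathcal G|$ gives

$$S(\mathcal P)\le C\beta(\langle R_\ell\rangle+L/n)+C(L/n)^2e^{-\beta\ell/2}.\tag{17}$$

Entropy is subadditive and bond energies are nonnegative. Therefore

$$\ln Z_L\le S(\mathcal P)+\left\langle F(\omega_{P'_+}|\mathcal P)+F(\omega_{P'_-}|\mathcal P)+F(\omega_Y|\mathcal P)\right\rangle,\tag{18}$$

where $F(\cdot|\mathcal P)$ refers to the conditional law. The last term includes the energy of the antipodal bonds. We estimate (18) after averaging over $z$.

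*The ordered regions.* Apply Lemma 5 and its reflection to the first two terms in the bracket. If a block $K\subset P_\pm$ borders a large contour, then $W_\pm(K^{(2)})\le Cn^2/\beta$ and $b(K^{(2)})\le C\beta n$. By Lemma 3 and (16), the last two terms of (12) total at most $C(n\langle R_\ell\rangle+L)\ln\beta$.

Since $\Phi(\Lambda)=-3L$, the flux terms satisfy

$$-\mu\Phi(P_+')-\mu\Phi(P_-')=3\mu L+\mu\Phi(Y)\le3\mu L+\mu Q(Y).\tag{19}$$

*The walls.* Combine the term $\mu Q(Y)$ with $F(\omega_Y|\mathcal P)$, using (5). With the antipodal bonds included, every node has degree three. The boundary sum in (5) then runs only over $\partial P'_\pm$.

Exactly half of the bonds of $\partial P'_+$ have their outer end in $A$. Their contribution to that sum is thus $\sum(h_x-h_x^+)$, taken over the outer ends. The bound on $W_+(K^{(2)})$ shows that its average over $z$ is at most $C|\partial P_+|/\beta$. The same argument applies to $P'_-$.

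For every rough block $K$ of a large contour, $Y$ contains $K^{(1)}$. By (15), $b(Y)+\beta b^*(Y)\ge c\sqrt\beta\,nR_\ell$. Equations (4), (6) and (16) now yield

$$\langle F(\omega_Y|\mathcal P)+\mu Q(Y)\rangle\le C(n\langle R_\ell\rangle+L)-c\sqrt\beta\,n\langle R_\ell\rangle .$$

We collect these estimates, using $p-\lambda/\beta\ge0$ and $\sqrt\beta\gg\ln\beta$:

$$\begin{aligned}\ln Z_L\le{}&pN+3\mu L+CL\ln\beta+C(L/n)^2e^{-\beta\ell/2}\\&-c\sqrt\beta\,n\langle R_\ell\rangle+\lambda(\langle W\rangle-N/\beta).\end{aligned}\tag{20}$$

*Induction on $\ell$.* We claim that, for large $L$ and all $\ell\le\lceil\ln L\rceil$,

$$\langle W\rangle\le N/\beta,\qquad\langle R_\ell\rangle\le C\,\frac{\ln\beta}{\sqrt\beta}\,\frac Ln+\frac{L^2}{n^2}e^{-\beta\ell/2}.\tag{21}$$

By (14) and (20), the first inequality implies the second, with a constant independent of $\ell$.

To prove the first, note that a nonhidden block of $P_\pm$ contributes at most $n^2/\beta$ to $W$. A hidden block contributes at most $4n^2$. A contour of diameter $k<\ell$ hides at most $k^2$ blocks. It contains at least $k/25$ rough blocks, all of which are counted by $R_k$. Hence

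$$W\le\frac N{2\beta}+100n^2\sum_{k<\ell}kR_k .$$

For $\ell=1$ the sum is empty. For larger $\ell$, the induction hypothesis bounds the mean of the last term by $Cn\ell^2L+CL^2e^{-\beta/2}$. This is less than $N/(2\beta)$ when $\beta$, and then $L$, are large. This proves (21).

At $\ell=\lceil\ln L\rceil$, Eqs. (20) and (21) give $\ln Z_L\le pN+3\mu L+CL\ln\beta$. Together with (14), this proves (2) and identifies $p$ as the thermodynamic limit.

### C. The antiferromagnetic phase

#### 1. Free energy and internal energy

For the lower bound on $p$, start from $h^+$. In each of the $2L$ rows of fixed $x_3$, select an even number of $B$-nodes and give them the heights $2,0,2,0,\dots$ in order.

Such a configuration burns row by row, in decreasing order of $x_3$. Each $B$-node has a burnt neighbor in the preceding row or outside $\Lambda$. Each stretch without zeros contains a raised node or reaches an end of the row, so it burns. The zeros burn last.

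A selection of $k$ nodes has weight $\rho^k$. A row with $j$ $B$-nodes thus has total weight at least $(1+\rho)^j/2$, and

$$Z_L\ge2^{-2L}(1+\rho)^{N/2}.$$

For the upper bound, $Q(\Lambda)\ge-3L$ gives

$$Z_L\le e^{3\mu L}\sum_he^{-\beta\sum\tilde e_{xy}},$$

where the sum is over all configurations and we have dropped the antipodal bonds.

Away from the boundary, a cluster of size three consists of the bonds at a single node whose neighbors have a common nonzero height. Resetting that node removes the cluster. The two possible defects at the node have total weight $2\rho$ if the neighbors have height 2, and at most $2e^{-6\beta}$ otherwise.

After all such resets, only clusters of size at least four and clusters near the boundary remain. By the counting used for (6), these reduced configurations have total weight at most $\exp(CNe^{-6\beta}+CL)$. In each of them, at most $N/2$ nodes of height 1 have three neighbors of height 2. Therefore

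$$p\le\tfrac12\ln(1+2\rho)+Ce^{-6\beta}\le\rho+Ce^{-6\beta}.$$

The function $\ln Z_L$ is convex in $\beta$. Every limit point of $u_L+3/2$ thus lies between $p(\beta)-p(\beta+1)$ and $p(\beta-1)-p(\beta)$. By the bounds just proved, both differences are of order $\rho$. This completes the proof of (3).

#### 2. The order parameter and Binder's cumulant

Take $\ell=\lceil\ln L\rceil$, and let $\nu_\pm$ be the number of blocks in $P_\pm$. By (21),

$$\langle R_\ell\rangle\le C\,\frac{\ln\beta}{\sqrt\beta}\,\frac Ln .$$

Discard the $O(L/n)$ blocks with $K^{(5)}\not\subset\Lambda$. Join the center of each remaining block of $P_+$ to that of each remaining block of $P_-$ by a straight segment. Every such segment meets a large contour. Since $\Lambda$ is convex, it does so within two blocks of a rough block of that contour.

A given block meets at most $C(L/n)^3$ segments. Indeed, the endpoint farther from it has $O((L/n)^2)$ choices, and the other endpoint then has $O(L/n)$. Thus

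$$\nu_+\nu_-\le C(R_\ell+1)(L/n)^3 .$$

We also have $2n^2(\nu_++\nu_-)=N-|Y|$ and $|Na-2n^2(\nu_+-\nu_-)|\le W+|Y|$. It follows that

$$a^2\ge1-C\,\frac{n(R_\ell+1)}L-C\,\frac{W+|Y|}N .$$

Here $\langle W\rangle\le N/\beta$, and $\langle|Y|\rangle/N\to0$ by (16). Taking the mean proves (1), and with it the theorem. ∎

By point reflection, $a$ and $-a$ have the same distribution. At low temperature this distribution is therefore concentrated near $+1$ and $-1$, with equal weights. Adding a term $\theta Na$ to the exponent of the Boltzmann weight raises $N^{-1}\ln Z_L$, as $L\to\infty$, by at least $|\theta|(1-C\beta^{-1/2}\ln\beta)$. The free energy thus has a cusp at zero staggered field.

Finally, $\langle a^2\rangle^2\le\langle a^4\rangle\le\langle a^2\rangle$. For large $L$, Binder's cumulant $U_L=1-\langle a^4\rangle/(3\langle a^2\rangle^2)$ therefore lies within $C\beta^{-1/2}\ln\beta$ of $2/3$.

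## V. Conclusions and outlook

We have proved that the antiferromagnetic phase seen numerically in Ref. [5] persists in the thermodynamic limit at all sufficiently low temperatures. Unlike the Potts model of Ref. [4], this constrained system breaks a symmetry spontaneously.

The constraint is also visible in the thermodynamic functions. Without it, the leading excitation is a zero spin, and the thermal energy is of order $e^{-3|J|/T}$. With it, the thermal energy is of order $e^{-9|J|/2T}$. It was observed in Ref. [5] that the lowest excited states of a finite system are unaffected by the constraint. Equation (3) shows that this ceases to hold at a positive density of excitations.

The limits $L\to\infty$ and $T\to0$ also fail to commute for the surface term. At fixed $L$, the excess free energy $-T\ln Z_L$ vanishes with $T$. If $L\to\infty$ is taken first, Eq. (2) leaves $-3|J|/4$ per boundary node.

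Our argument concerns low temperatures only. It does not prove that the order disappears at a finite temperature. The value $T_c\approx1.475|J|$, the critical exponents and the $r^{-4}$ decay at finite temperatures above $T_c$ still rest on simulations. The decay of truncated correlations in the ordered phase is also open, as is the exact prefactor of $\rho$ in $p$, which we have placed between $1/2$ and $1$.

## References

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. A **38**, 364 (1988).

[2] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990); R. Meester, F. Redig, and D. Znamenski, arXiv:cond-mat/0301481.

[3] S. N. Majumdar and D. Dhar, J. Phys. A **24**, L357 (1991).

[4] E. Dinaburg, C. Maes, S. Pirogov, F. Redig, and A. Rybko, *The Potts model built on sand*, arXiv:cond-mat/0312363.

[5] Z. Koza and M. Ausloos, *The Ising model in a Bak-Tang-Wiesenfeld sandpile*, arXiv:cond-mat/0608489.

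[6] A. Poncelet and P. Ruelle, arXiv:1708.03493; N. Azimi-Tafreshi, H. Dashti-Naserabadi, S. Moghimi-Araghi, and P. Ruelle, arXiv:0912.3331.

[7] R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936).

[8] V. Salo and J. Schabanel, *Triangle solitaire*, arXiv:2206.04219; see also P. Gács, arXiv:math-ph/0102009.

[9] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[10] F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, J. Combin. Theory Ser. A **43**, 23 (1986); R. Peled and Y. Spinka, arXiv:2010.03177.

[11] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975).

[12] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
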